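\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\oo}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
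\newcommand{\ffi}{\varphi}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}
\title{Murphy's law for curves of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Hilbert schemes of locally Cohen-Macaulay curves when the degree and the ambient space are fixed and only the genus varies. For every $m$ we find $d$ and $n$ such that every singularity of every closed subscheme of $\AAA^m_{\ZZ}$ occurs, up to smooth factors, at a multiple line of degree $d$ in $\pp^n$. In particular, a single degree suffices to produce, for each prime $p$, a component that exists only in characteristic $p$. No pair $(d,n)$ works for all $m$. We also prove that, for large fixed $d$ and $n$, the number of components grows exponentially with the absolute value of the genus.
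\end{abstract}
\subjclass{Primary 14C05, 14H10; Secondary 14B07, 14D15}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The subject of this paper is the Hilbert scheme of curves of one fixed degree. A curve is a locally Cohen-Macaulay closed subscheme of $\pp^n$ of pure dimension one. The curves of degree $d$ and arithmetic genus $g$ form an open subscheme $\CM_{d,g}(\pp^n)$ of the Hilbert scheme over $\ZZ$. If $d \geq 2$ and $n \geq 3$, then the genus is not bounded below. Thus, each degree gives an infinite sequence of schemes, and one would like to describe all its members at once.

In small degree this has been achieved. Nagel, Notari, and Spreafico \cite{NNS} proved that $\CM_{2,g}(\pp^n_K)$ is irreducible if $g \leq -2$, and that it is generically smooth unless $\chr K = 2$ and $g \leq -3$. So $2$ is the only exceptional prime. They also studied the components containing ropes on a line $L$, that is, curves $C$ with $I_L^2 \subset I_C$. In $\pp^3$, the classifications by Nollet \cite{Nollet} and by Nollet and Schlesinger \cite{NS} give about $|g|/3$ components in degree three and about $g^2/24$ components in degree four.

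On the other hand, Hilbert schemes of curves can be non-reduced (\cite{Mumford}, \cite{MDP}), and Vakil \cite{Vakil} showed that they satisfy Murphy's law: every singularity of finite type over $\ZZ$ occurs, up to smooth factors, at some smooth curve. However, the smooth curves of degree $d$ in $\pp^n$ form a bounded family, so Vakil's theorem needs curves of unbounded degree. It leaves open the possibility that each single degree behaves like the known ones, with finitely many exceptional primes and polynomially many components.

We show that this is not the case. The degree that is needed to produce a singularity can be bounded in terms of its embedding dimension alone, regardless of the number, the degrees, and the coefficients of its equations. Singularity types are understood formally and up to smooth factors (cf.\ Definition \ref{def-equiv}).

\begin{thm} \label{thm-murphy}
There is a constant $c$ with the following property. Let $m \geq 1$, $d \geq c m^4$, and $n \geq c m$. Let $X \subset \AAA^m_{\ZZ}$ be a closed subscheme, let $K$ be an algebraically closed field, and let $o \in X(K)$. Then there is a curve $C \subset \pp^n_K$ of degree $d$ and some genus $g$ such that $(\CM_{d,g}(\pp^n), C)$ and $(X, o)$ have the same singularity type.
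\end{thm}

For a suitable $d$ depending only on $m$, all these curves can be taken to be supported on a line $L$ and to satisfy $I_L^6 \subset I_C$. If $n$ is large, they specialize to ropes (cf.\ Remark \ref{rem-rope}). The case $m = 1$ already has the following consequences.

\begin{corol} \label{cor-primes}
There are integers $d$ and $n$ for which the schemes $\CM_{d,g}(\pp^n)$, $g \in \ZZ$, have the following properties.
\begin{itemize}
\item[(a)] For every prime $p$ and every $k \geq 1$, they contain a curve over $\overline{\FF}_p$ that lifts to the Witt vectors modulo $p^k$, but neither modulo $p^{k+1}$ nor to characteristic zero.
\item[(b)] For every prime $p$, they have a generically smooth component in characteristic zero that specializes to a generically non-reduced component in characteristic $p$.
\item[(c)] Over every algebraically closed field, they have components of every multiplicity.
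\end{itemize}
\end{corol}

Part (b) says that the behavior of double lines at the prime $2$ occurs at all primes in one and the same degree. Our second result determines the order of growth of the number of components.

\begin{thm} \label{thm-comp}
Let $d$ and $n$ be sufficiently large and let $K$ be algebraically closed. Then there are constants $1 < c_1 < c_2$ such that, for all $g \ll 0$, the number of irreducible components of $\CM_{d,g}(\pp^n_K)$ lies between $c_1^{|g|}$ and $c_2^{|g|}$.
\end{thm}

Finally, the embedding dimension in Theorem \ref{thm-murphy} has to be bounded. In other words, the unrestricted form of Murphy's law fails for every pair $(d,n)$.

\begin{thm} \label{thm-sharp}
If $\chr K = 0$ and $m > 2(n-1)d^2$, then the singularity type of $\Spec K[\alpha_1,\ldots,\alpha_m]/(\alpha_1,\ldots,\alpha_m)^2$ does not occur on $\CM_{d,g}(\pp^n_K)$ for any $g$.
\end{thm}

Our constructions need a large ambient space. We do not know whether Corollary \ref{cor-primes} and Theorem \ref{thm-comp} hold in $\pp^3$.

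A curve of degree $d$ is described by a bounded number of binary forms satisfying a bounded number of equations. Lowering the genus only raises the degrees of the forms. Hence we cannot spend a new piece of the curve on each arithmetic operation in the equations of $X$. The whole scheme $X$ has to be stored in one solution of a system of equations that does not depend on $X$, and the system must prevent this information from deforming.

After fixing notation in Section \ref{sec-prelim}, we construct such a system in Section \ref{sec-rigid}. The main difficulty is to keep the $N$-fold root of $t^N$ from splitting, using a number of equations that is independent of $N$. We do this by interpolation at torsion points of an elliptic curve (Proposition \ref{prop-monomial}). Two ingredients are borrowed from work on Hilbert's tenth problem. The use of the endomorphisms of an elliptic curve goes back to Denef \cite{Denef}, and the $t$-adic approximation of integer polynomials by products of cyclotomic polynomials is due to Demeyer \cite{Demeyer}.

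In Section \ref{sec-conf} we translate systems of equations into incidence conditions for divisors on $\pp^1$, in the manner of von Staudt. In Section \ref{sec-lines} we attach to each configuration of divisors a multiple line with the same deformations up to smooth factors (Theorem \ref{thm-line}). Graded algebras and the vanishing of tangents of negative weight were used for Hilbert schemes of points by Erman \cite{Erman} and Jelisiejew \cite{Jel}. Here the weights become degrees of line bundles on the supporting line. The results stated above are proved in Section \ref{sec-hilb}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curves over a line and systems of equations} \label{sec-prelim}

This section collects the conventions used later.

Throughout, $K$ is an algebraically closed field. We put $\Lambda = K$ if $\chr K = 0$, and we let $\Lambda$ be the ring of Witt vectors of $K$ otherwise. The letters $R, R'$ denote Artinian local $\Lambda$-algebras with residue field $K$, and all functors are defined on the category of these algebras. A small extension is a surjection $R' \to R$ whose kernel $\fa$ is killed by the maximal ideal.

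\begin{defi} \label{def-equiv}
Two pro-representable functors $F, G$ are {\em equivalent}, written $F \sim G$, if their rings become isomorphic over $\Lambda$ after adjoining finitely many power series variables to each. For a scheme $X$ of finite type over $\ZZ$ and $o \in X(K)$, let $\widehat{X}_o$ be the functor of lifts of $o$. We say that $(X,o)$ and $(X',o')$ have the same {\em singularity type} if $\widehat{X}_o \sim \widehat{X'}_{o'}$.
\end{defi}

If there is a smooth morphism $F \to G$, then $F \sim G$ (\cite{Schless}, Proposition 2.5).

\begin{obs} \label{rem-algebra}
(i) Let $x_0,\ldots,x_{n-2},s,t$ be the coordinates of $\pp^n$ and let $L \cong \pp^1$ be the line defined by $(x_0,\ldots,x_{n-2})$. We write $\oo = \oo_{\pp^1}$. The projection $\pi = (s:t)$ identifies the complement of $\{s=t=0\}$ with the relative spectrum of $\Sym (\oo(-1)^{n-1})$. A curve $C$ of degree $d$ in this complement is finite and flat over $\pp^1$. Thus, it is the same as a locally free $\oo$-algebra $\cA = \pi_* \oo_C$ of rank $d$ together with $n-1$ sections of $\cA(1)$ that generate $\cA$ as an algebra. Its genus is $1 - \chi(\cA)$. The deformations of $C$ over $R$ have the same description on $\pp^1_R$.

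(ii) At a disjoint union of two curves, the Hilbert scheme is \'etale locally the product of the two Hilbert schemes. In particular, adding a disjoint line does not change the singularity type.
\end{obs}

A form in $R[s,t]$ of degree $e \geq 1$ is called {\em monic} if the coefficient of $t^e$ is $1$.

\begin{defi} \label{def-system}
A {\em system} $\Sigma$ consists of finitely many unknowns, some of which are marked as monic, and finitely many polynomial equations with integer coefficients in $s, t$ and the unknowns. A {\em solution} $f$ over $K$ assigns to each unknown a degree $e \geq 0$ and a form in $K[s,t]_e$, such that all equations are homogeneous and satisfied, and the marked forms are monic. We denote by $\Sol_f(R)$ the set of solutions over $R$ that have the same degrees and lift $f$.

We say that $\Sigma$ {\em fixes} a form $F \in \ZZ[s,t]$ if it has a solution $f$ over $K$ such that $\Sol_f$ is smooth over $\Lambda$ and the first unknown equals $F$ in every lift of $f$.
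\end{defi}

Note that the degrees belong to the solution and not to the system. Hence one system may fix infinitely many forms.

\begin{obs} \label{rem-subst}
(i) We write $G \mid H$ for an equation $GW = H$ with a new unknown $W$. If the reduction of $G$ over $K$ is not zero, then $G$ is not a zero divisor in $R[s,t]$, so $W$ is determined by $G$ and $H$.

(ii) Suppose that we want an unknown of some system to equal a prescribed form $F$, and that $\Sigma$ fixes $F$. Then we adjoin a copy of $\Sigma$ and identify its first unknown with the given one. The resulting functor is the product of the desired functor and a smooth one.
\end{obs}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A universal system of equations} \label{sec-rigid}

The goal of this section is a system that depends only on $m$ and produces all singularities in $\AAA^m_{\ZZ}$. We first fix divisors of torsion points, then monomials, and then arbitrary polynomials.

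\begin{notation} \label{not-ell}
Let $y$ have degree two and put
$$
W_a(s,t,y) = y^2 + (a_1 st + a_3 s^2) y - s(t^3 + a_2 s t^2 + a_4 s^2 t + a_6 s^3).
$$
If $a_1,\ldots,a_6 \in R$ and the discriminant is a unit, then $W_a = 0$ defines an elliptic curve $E_R \subset \pp(1,1,2)_R$. Its origin $O$ is cut out by $s = y = 0$. Let $\wp = (s:t): E_R \to \pp^1_R$ be the double cover. The ring $\oplus_e H^0(\wp^* \oo(e))$ is free over $R[s,t]$ with basis $1, y$.

Let $M > 1$ be odd and invertible in $K$. Then multiplication by $M$ has the form
\begin{equation} \label{eq-mult}
[M] = (\sigma_M : \tau_M : \eta_M + \zeta_M y),
\end{equation}
where $\sigma_M, \tau_M, \eta_M, \zeta_M \in R[s,t]$ have degrees $M^2, M^2, 2M^2, 2M^2 - 2$, and $\sigma_M, \tau_M$ have no common zero. These forms are given by the division polynomials (cf.\ \cite{Silverman}, Exercise 3.7).

Let $\Sigma_{ell}$ be the system with unknowns $a_1, a_2, a_3, a_4, a_6, \sigma, \tau, \eta, \zeta$ and the conditions
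$$
W_a(\sigma, \tau, \eta + \zeta y) \equiv 0 \mod W_a(s,t,y), \qquad s \mid \sigma, \qquad s \mid \eta.
$$
The congruence stands for two equations, namely the vanishing of the coefficients of $1$ and $y$ in the remainder. An elliptic curve $E$ over $K$ and an integer $M$ as above give a solution of $\Sigma_{ell}$ in which the $a_i$ have degree zero.
\end{notation}

\begin{lemma} \label{lem-ell}
\begin{itemize}
\item[(a)] The lifts of this solution to $R$ are obtained by lifting the $a_i$ arbitrarily and putting $(\sigma,\tau,\eta,\zeta) = (\lambda \sigma_M, \lambda \tau_M, \lambda^2 \eta_M, \lambda^2 \zeta_M)$, where $\lambda \in R$ is any lift of $1$.
\item[(b)] Consider such a lift. Let $G \in R[s,t]$ be a form whose reduction has simple roots $\wp(P_j)$ with $P_j \in E[M] \setminus \{O\}$. Then $G$ divides $\sigma$, $\eta$, and $\zeta$ if and only if $\dv G = \sum_j \wp(P_{j,R})$, where $P_{j,R}$ is the unique $M$-torsion section of $E_R$ that lifts $P_j$.
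\end{itemize}
\end{lemma}

\begin{proof}
(a) A lift defines a morphism $h: E_R \to E_R$ that reduces to $[M]$. The conditions $s \mid \sigma$ and $s \mid \eta$ say that $h(O) = O$. By rigidity (\cite{GIT}, Corollary 6.2) we get $h = [M]$. This morphism determines the forms in (\ref{eq-mult}) up to the stated scaling.

(b) The subscheme $E_R[M]$ is defined by $\sigma$ and $\eta + \zeta y$. Hence $G$ divides $\sigma, \eta, \zeta$ if and only if $\wp^{-1}(\dv G) \subset E_R[M]$. The left-hand side is flat over $R$ and the right-hand side is a disjoint union of sections. So the inclusion holds if and only if $\wp^{-1}(\dv G)$ is the union of the sections $\pm P_{j,R}$.
\end{proof}

The lemma only controls reduced divisors. The next result overcomes this restriction. The idea is to find a rational function with simple zeros and poles at torsion points that agrees with an $N$-th power at many other torsion points.

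\begin{prop} \label{prop-monomial}
There is a system that fixes every monomial $s^i t^j$, over every $K$.
\end{prop}

\begin{proof}
We begin with $t^N$, where $N \geq 1$. All integers chosen below are odd and invertible in $K$. Choose a prime $q > 2N+1$ and an integer $M_0$ prime to $q$ with $M_0^2 > 4N + 1$. By Dirichlet's theorem there are distinct primes $\ell_1,\ldots,\ell_N$ such that
$$
\ell_j \equiv 1 \mod M_0, \qquad \ell_j \equiv j \mod q.
$$
Put $M = q M_0 \ell_1 \cdots \ell_N$. Take an elliptic curve $E$ over $K$ and a point $Q_1$ of order $q$, and put $Q_2 = 2 Q_1$. Then $Q_2 \neq \pm Q_1$ because $q > 3$. We choose the equation of $E$ such that $\wp(Q_1)$ is the point $t = 0$. Let $L_1 = t$ and let $L_2$ be a linear form vanishing at $\wp(Q_2)$. Define
$$
G_i^0 = \prod_{j=1}^N L_i(\sigma_{\ell_j}, \tau_{\ell_j}), \qquad i = 1, 2,
$$
and let $H^0$ be a form whose divisor is $\wp(E[M_0] \setminus \{O\})$. Note that $\deg H^0 = (M_0^2-1)/2 > 2N$.

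The preimage of $\dv G_i^0$ in $E$ is the sum of the reduced divisors $[\ell_j]^{-1}(\pm Q_i)$, which lie in $E[M] \setminus \{O\}$. These divisors are disjoint. Indeed, assume that $\ell_j P = \pm Q_i$ and $\ell_k P = \pm Q_i$ with $j \neq k$. Then $q \ell_j P = q \ell_k P = O$, so $P$ has order $q$. It follows that $j \equiv \pm k \mod q$, which is impossible because $q > 2N$. Thus $G_i^0$ has simple roots.

Each $[\ell_j]$ is the identity on $E[M_0]$. Hence $L_i$ and $G_i^0$ are invertible along $\dv H^0$, and
\begin{equation} \label{eq-interp}
L_1^N G_2^0 \equiv L_2^N G_1^0 \mod H^0.
\end{equation}
The same definitions and the same congruence apply to any lift $E_R$, with the lifted torsion points.

Now we add to $\Sigma_{ell}$ the unknowns $T_1, T_2, G_1, G_2, H$, where $T_1$ is monic, and the following conditions:
\begin{itemize}
\item each of $t, G_1, G_2, H$ divides $\sigma$, $\eta$, and $\zeta$;
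\item $H \mid T_1 G_2 - T_2 G_1$.
\end{itemize}
This system depends neither on $N$ nor on $K$. It has the solution $T_i = L_i^N$, $G_i = G_i^0$, $H = H^0$. Consider a lift to $R$. By Lemma \ref{lem-ell}, the section $\wp(Q_{1,R})$ is still given by $t = 0$, and $G_i = \lambda_i G_i^0$, $H = \lambda_3 H^0$ with units $\lambda_i$. Using (\ref{eq-interp}), the last condition becomes
$$
\lambda_2 T_1 L_2^N \equiv \lambda_1 T_2 t^N \mod H^0.
$$
Both sides have degree $2N < \deg H^0$, so they are equal. Since $L_2$ is invertible along $t = 0$ and $T_1$ is monic, we obtain $T_1 = t^N$ and $T_2 = \lambda_2 \lambda_1^{-1} L_2^N$.

Conversely, these formulas give a lift of our solution for any choice of the scalars and of an equation for $E_R$ with $\wp(Q_{1,R}) = \{t=0\}$. Such an equation lifts along every small extension: lift it arbitrarily and then translate $t/s$. Hence the functor is smooth and the system fixes $t^N$.

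Replacing $t$ by $s+t$ gives a system that fixes $(s+t)^N$. Exchanging $s$ and $t$ and removing the mark from $T_1$ gives a system in which $T_1 = \lambda s^N$ with a free scalar $\lambda$. The extra condition $t \mid T_1 - (s+t)^N$, which is available by Remark \ref{rem-subst}, forces $\lambda = 1$. Finally, the equation $st F = s^{i+1} \cdot t^{j+1}$ fixes $F = s^i t^j$ for all $i, j \geq 0$.
\end{proof}

\begin{obs} \label{rem-inhom}
We can now put $s = 1$ and regard a form of degree $e$ as a polynomial in $t$ of degree at most $e$. We may use inhomogeneous equations, and we may use powers $t^N$ as coefficients, where the exponents are allowed to vary with the solution. Indeed, each term of such an equation is homogenized by a monomial, and this costs one copy of the system in Proposition \ref{prop-monomial}. Thus the resulting system depends neither on the degree bounds nor on the exponents.
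\end{obs}

\begin{prop} \label{prop-poly}
There is a system that fixes every polynomial $F \in \ZZ[t]$, with any degree bound $e \geq \deg F$, over every $K$.
\end{prop}

\begin{proof}
First assume that $F = t^{j_1} + \ldots + t^{j_k}$, where the exponents need not be distinct, are invertible in $K$, and satisfy $A \leq j_i < 2A$ for some $A \geq 1$. Choose distinct primes $\ell_1,\ldots,\ell_k > 2A$ that are invertible in $K$ and put
$$
G^0 = \prod_{i=1}^k \frac{t^{j_i \ell_i} - 1}{t^{j_i} - 1}.
$$
Then $G^0 \equiv 1 + F \mod t^{2A}$. Moreover, $G^0$ is a product of distinct cyclotomic polynomials. So it divides $t^N - 1$ in $\ZZ[t]$, where $N = \prod_i j_i \ell_i$. Consider the equations
$$
G G' = t^N - 1, \qquad G = 1 + \Phi + t^{2A} W, \qquad t \mid \Phi,
$$
with the degree bounds $\deg G^0$ for $G$, $N - \deg G^0$ for $G'$, and $2A - 1$ for $\Phi$. They have a solution over $\ZZ$ with $G = G^0$ and $\Phi = F$. Since $t^N - 1$ is separable over $K$, Hensel's lemma shows that $G$ is a scalar multiple of $G^0$ in every lift. The scalar is $1$ because $G(0) = 1$. Hence the lift is unique and $\Phi = F$.

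Now let $F$ be arbitrary. Choose $A > \deg F + 1$, divisible by $\chr K$ if the latter is positive. Then
$$
t^{A+1} F = t (F_1 - F_2) + F_3 - F_4
$$
with polynomials $F_i$ of the kind just treated, possibly zero. Here $F_3$ and $F_4$ account for the terms of $F$ whose exponent is zero in $K$. Thus four copies of the system above and one more equation fix $F$.
\end{proof}

\begin{thm} \label{thm-system}
For every $m \geq 1$ there is a system $\Sigma_m$ with the following property. For every closed subscheme $X \subset \AAA^m_{\ZZ}$, every $K$, and every $o \in X(K)$, there is a solution $f$ of $\Sigma_m$ with $\Sol_f \sim \widehat{X}_o$.

The system has $O(m)$ unknowns and equations. Up to renaming the unknowns, its equations are taken from a finite list that does not depend on $m$.
\end{thm}

\begin{proof}
Choose $B \geq 2$ such that $X$ is defined by polynomials $F_0,\ldots,F_{B-1}$ whose degree in each variable is less than $B$. By Proposition \ref{prop-poly} we can fix
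$$
\Phi_m = \sum_{j=0}^{B-1} t^j F_j(t^B, t^{B^2},\ldots,t^{B^m}).
$$
Introduce unknowns $\alpha_1,\ldots,\alpha_m$ of degree zero and impose
$$
\Phi_i = (t^{B^i} - \alpha_i) W_i + \Phi_{i-1}, \qquad i = 1,\ldots,m,
$$
where $\deg \Phi_{i} < B^{i+1}$ and $\deg W_i < B^{i+1}$. These are divisions with remainder by monic polynomials. For any $\alpha \in R^m$ they have a unique solution, and it satisfies
$$
\Phi_i = \sum_{j=0}^{B-1} t^j F_j(t^B,\ldots,t^{B^i},\alpha_{i+1},\ldots,\alpha_m).
$$
Hence the additional equation $\Phi_0 = 0$ says exactly that $\alpha \in X(R)$. We take the solution with $\alpha = o$ and apply Remarks \ref{rem-subst} and \ref{rem-inhom}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configurations of divisors on a line} \label{sec-conf}

The multiplication table of a multiple line will determine our forms only up to scalars. Therefore, we rewrite systems in terms of divisors. A divisor on $\pp^1_R$ always means the zero scheme of a form of positive degree with non-zero reduction.

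\begin{defi} \label{def-conf}
A {\em configuration} $\cD$ is a finite family $(D_u)_{u \in U}$ of divisors on $\pp^1_K$ without a common point, together with a finite list of conditions that they satisfy. Each condition is of one of the following kinds:
\begin{itemize}
\item[(I)] $D_u \leq D_{u'}$, where $u \neq u'$;
\item[(II)] $D_u, D_{u'}, D_{u''}$ are {\em collinear}, that is, they have the same degree, they are pairwise distinct over $K$, and the equation of one of them is a linear combination of the equations of the other two.
\end{itemize}
We require that each index occurs in at most three conditions. The {\em type} of $\cD$ consists of the set $U$ and the list of conditions; it does not include the degrees. Its {\em size} is the number of indices plus the number of conditions. We denote by $\Conf_{\cD}(R)$ the set of lifts of the divisors to $\pp^1_R$ that satisfy the conditions.
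\end{defi}

\begin{prop} \label{prop-conf}
For every solution $f$ of a system $\Sigma$ there is a configuration $\cD$ with the following properties.
\begin{itemize}
\item[(a)] $\cD$ contains the three points $\dv s$, $\dv t$, $\dv (s+t)$ and the divisors of the marked forms of $f$. The subfunctor of $\Conf_{\cD}$ on which the three points do not move is the product of $\Sol_f$ and a smooth functor, compatibly with the marked forms. In particular, $\Conf_{\cD} \sim \Sol_f$.
\item[(b)] The type of $\cD$ depends only on $\Sigma$. For $\Sigma = \Sigma_m$ its size is $O(m)$.
\item[(c)] The degrees in $\cD$ depend only on $\Sigma$ and the degrees in $f$, and they are bounded by a linear function of the latter.
\end{itemize}
\end{prop}

\begin{proof}
We transform the system in four steps. In the first three steps, every new unknown is either free or uniquely determined by the previous ones. So the functor only acquires a smooth factor.

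{\it Step 1: Monic forms.} Write each unmarked unknown of degree $e$ as $(F^+ - F^-)/s$, where $F^+, F^-$ are monic of degree $e+1$ and $F^-$ is free. Clear the denominators in each equation, multiply it once more by $s$, and then write $s$ as the difference of the monic forms $s+t$ and $t$. Because of the extra factor $s$, the coefficients of the expanded equation add up to zero. Thus it reads
$$
M_1 + \ldots + M_k = M_1' + \ldots + M_k',
$$
where all terms are products of monic forms and have the same degree. Introduce unknowns for the partial products and for the partial sums $P_0 = M_1$, $P_i = P_{i-1} + M_i - M_i'$, with $P_k = P_0$. We are left with monic forms, among them $t$ and $s+t$, and with relations of the two shapes
$$
{\rm (P)} \quad F_3 = F_1 F_2, \qquad \qquad {\rm (S)} \quad F_4 = F_1 + F_2 - F_3.
$$

{\it Step 2: Coprime factors.} Given a relation (P), introduce free monic forms $G, H$ of degree $\deg F_1$ and put $G' = F_1 + H - G$. Choose general values for $G$ and $H$ over $K$. Then $G, G', H$ are coprime to $F_2$, and (P) is equivalent to $F_3 = G F_2 + G' F_2 - H F_2$. Hence we may assume that the factors in each relation (P) are coprime over $K$.

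{\it Step 3: Non-degenerate parallelograms.} Multiplying a relation (S) by a free monic linear form with general reduction, we may assume that its degree is at least two. The monic forms of this degree are the points of an affine space of dimension at least two. Introduce free monic forms $G, H, H'$ with general reductions and replace (S) by
\begin{align*}
A_1 & = F_1 + G - H, & A_2 & = A_1 + H' - F_3, \\
A_3 & = A_2 + F_2 - G, & F_4 & = A_3 + H - H'.
\end{align*}
In each of these relations, the three forms on the right are affinely independent over $K$. Hence we may assume this for all relations (S).

{\it Step 4: Divisors.} A monic form is determined by its divisor. A relation (P) with coprime factors is equivalent to $\dv F_1 \leq \dv F_3$ and $\dv F_2 \leq \dv F_3$. For a relation (S) we introduce two divisors $D_1, D_2$ and require that $\dv s \leq D_1$, $\dv s \leq D_2$, and that the triples
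\begin{gather*}
(D_1, \dv F_1, \dv F_3), \qquad (D_1, \dv F_2, \dv F_4), \\
(D_2, \dv F_2, \dv F_3), \qquad (D_2, \dv F_1, \dv F_4)
\end{gather*}
are collinear. The triples on the left force $D_i = \dv (F_i - F_3)$. Then the triples on the right say that $F_4 - F_2 \in R \cdot (F_1 - F_3)$ and $F_4 - F_1 \in R \cdot (F_2 - F_3)$. By affine independence, this is equivalent to (S).

If a divisor occurs in $k > 3$ conditions, we replace it by $k$ copies, use one copy in each condition, and join consecutive copies by a condition of kind (I). Finally, we allow the points $\dv s$, $\dv t$, $\dv(s+t)$ to move. Since all conditions are invariant under $\PGL_2$, this multiplies the functor by the formal group of $\PGL_2$.

This proves (a). Each unknown and each equation has been treated separately, by a procedure that does not depend on $f$. This gives (b) and (c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
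\section{The multiple line of a configuration} \label{sec-lines}

In this section we attach a curve to a configuration $\cD$ and determine its deformations.

\begin{notation} \label{not-lin}
Let $f_u \in K[s,t]$ be an equation of $D_u$, let $e_u$ be its degree, and put $e = \max_u e_u$. For a condition $\rho$, let $U_{\rho}$ be the set of its two or three indices and put $e_{\rho} = \max \{e_u \mid u \in U_{\rho}\}$. The condition can be written as
\begin{equation} \label{eq-lin}
\sum_{u \in U_{\rho}} c_{\rho u} f_u = 0, \qquad \deg c_{\rho u} = e_{\rho} - e_u,
\end{equation}
where at least one coefficient $c_{\rho u}$ is a non-zero constant. Let $\Lin$ be the functor of lifts of all $f_u$ and $c_{\rho u}$ that satisfy (\ref{eq-lin}). A point of $\Conf_{\cD}$ determines each $f_u$ up to a unit, and the $f_u$ determine each relation up to a unit. Hence $\Lin \to \Conf_{\cD}$ is smooth.
\end{notation}

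We take a variable $y_{\rho}$ for each condition and two variables $z_u, z_u'$ for each $u \in U$. We call these variables {\em primary}. For each primary variable $v$ we add three {\em auxiliary} variables $v^{(1)}, v^{(2)}, v^{(3)}$. Let $r$ be the total number of variables. Consider the monomials
$$
m_u = z_u \, (z_u')^{k_u} \prod_{\rho \,:\, u \in U_{\rho}} y_{\rho}, \qquad \qquad q_v = v \, v^{(1)} v^{(2)} v^{(3)},
$$
where $k_u \geq 1$ is chosen such that $m_u$ has degree five.

\begin{lemma} \label{lem-weights}
There are positive integer weights $w(v)$ for the variables and an integer $\gamma$, depending only on the type of $\cD$, such that:
\begin{itemize}
\item[(W1)] distinct variables have distinct weights;
\item[(W2)] a monomial of degree at most five has smaller weight than every monomial of larger degree;
\item[(W3)] the monomials of weight $\gamma$ are exactly the $m_u$.
\end{itemize}
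\end{lemma}

\begin{proof}
Regard $\gamma$ and the weights of the variables other than the $z_u$ as independent parameters, and define $w(z_u)$ by $w(m_u) = \gamma$. Then the weights of the variables are distinct linear forms in the parameters. If the weight of a monomial is identically $\gamma$, then it contains exactly one factor $z_u$, and hence it equals $m_u$. Choose general rational parameters such that $\gamma$ is close to $5$ and all weights are close to $1$, and clear denominators.
\end{proof}

Let $N$ be a positive integer, to be specified below. Define line bundles on $\pp^1$ by
$$
\cL_{z_u} = \oo(N w(z_u) - e_u), \qquad \cL_v = \oo(N w(v)) \quad \mbox{for all other variables } v.
$$
Put $\cV = \oplus_v \cL_v$, $\cP = \Sym \cV$, and $\cT = \oo(N \gamma)$. The algebra $\cP$ is a direct sum of line bundles $\cL_{\nu}$, one for each monomial $\nu$. It is graded by degree and by weight. We use subscripts for the degree and superscripts for the weight, and we write $\cP' = \cP_0 \oplus \ldots \oplus \cP_5$.

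Let $\xi: \cP_5 \to \cT$ be multiplication by $f_u$ on $\cL_{m_u}$ and zero on all other monomials. It is surjective because the $f_u$ have no common zero.

For a condition $\rho$ we put $w_{\rho} = \gamma - w(y_{\rho})$ and $\cM_{\rho} = \oo(N w_{\rho} - e_{\rho})$, and we define
$$
q_{\rho} = \sum_{u \in U_{\rho}} c_{\rho u} \, \frac{m_u}{y_{\rho}} : \; \cM_{\rho} \longrightarrow \cP_4.
$$
By (W3), the monomials in this sum are all the monomials of weight $w_{\rho}$. For a primary variable $v$ we put $w_v = w(q_v)$ and $\cM_v = \cL_{q_v}$, and we regard $q_v$ as the inclusion $\cM_v \to \cP_4$. From now on, the index $i$ runs over the conditions and the primary variables.

The maps $q_i$ vanish nowhere and involve disjoint sets of monomials. Thus they embed $\oplus_i \cM_i$ as a subbundle $\cQ \subset \cP_4$. By (W1) and (W3), a product of a variable and some $q_i$ has weight $\gamma$ only if it is $y_{\rho} q_{\rho}$, and $\xi(y_{\rho} q_{\rho}) = 0$ is the relation (\ref{eq-lin}). Hence $\xi(\cV \cdot \cQ) = 0$. Putting $\cJ = \cQ \oplus \ker \xi$, we obtain a locally free quotient algebra
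$$
\cA = \cP/(\cJ + \cP_{\geq 6}) = \cP_{\leq 3} \oplus \cP_4/\cQ \oplus \cT.
$$
Its rank $d$ depends only on the type of $\cD$ and is at most $\binom{r+4}{4}$.

The next lemma says that the $q_i$ have no syzygies of weight less than $\gamma$.

\begin{lemma} \label{lem-syz}
The multiplication map
$$
\mu: \bigoplus_{w(v) + w_i < \gamma} \cL_v \otimes \cM_i \longrightarrow \cP_5^{< \gamma}
$$
is injective on every fiber. Thus its cokernel $\cB$ is locally free.
\end{lemma}

\begin{proof}
An element of the kernel in some fiber is a relation $\sum_i l_i q_i = 0$, where the $l_i$ are linear forms in the variables and $l_{\rho}$ does not involve $y_{\rho}$. Monomials divisible by $v^{(1)} v^{(2)} v^{(3)}$ occur only in $l_v q_v$. So $l_v = 0$ for all primary $v$.

Given $\rho$, choose $u \in U_{\rho}$ such that $c_{\rho u}$ is a non-zero constant. The terms that are divisible by $z_u z_u'$ give
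$$
\sum_{\rho' \,:\, u \in U_{\rho'}} c_{\rho' u} \, l_{\rho'} \, \frac{m_u}{y_{\rho'}} = 0.
$$
Modulo $y_{\rho}$ only the term with $\rho' = \rho$ remains. It follows that $l_{\rho} = 0$.
\end{proof}

Now we choose $N$. Consider the parts of weight $w$ of the bundles
\begin{equation} \label{eq-list}
\cP_{\leq 6}, \quad \cJ, \quad \cA, \quad \cB, \quad \cV \otimes \cQ.
\end{equation}
Each of them is a sum of line bundles whose degrees differ from $N w$ by at most $b e$, where the integer $b \geq 1$ depends only on the type of $\cD$. This is clear for $\cP_{\leq 6}$ and $\cV \otimes \cQ$. For the others, note that after twisting by $-Nw$ they are subbundles or quotient bundles of $(\cP')^w(-Nw)$ whose degree is $O(e)$. We put $N = 3 b e$. Then any two bundles $\cF, \cG$ in (\ref{eq-list}) satisfy
\begin{equation} \label{eq-van}
\Hom(\cF^w, \cG^{w'}) = 0 \quad \mbox{and} \quad \Ext^1(\cG^{w'}, \cF^w) = 0 \qquad \mbox{if } w > w'.
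\end{equation}
Moreover, all their summands of positive weight have positive degree.

Since $\cA^{w(v)} = \cL_v$ and $\cJ^{w_i}$ is a sum of copies of $\cM_i$, we also get
\begin{equation} \label{eq-ext}
\Ext^1(\cL_v, \cA^{\geq w(v)}) = 0, \qquad \Ext^1(\cM_i, \cJ^{\geq w_i}) = 0.
\end{equation}

\begin{lemma} \label{lem-filt}
Let $\cJ_R \subset \cP'_R$ be a subbundle that lifts $\cJ$. Then, for every $w$, the intersection $\cJ_R \cap (\cP'_R)^{\geq w}$ is a subbundle that lifts $\cJ^{\geq w}$, and its formation commutes with base change.
\end{lemma}

\begin{proof}
It suffices to show that the projection $\cJ_R \to (\cP'_R)^{< w}$ is given, in suitable local bases, by a block diagonal matrix with blocks $I$ and $0$. This is true over $K$, where the kernel is $\cJ^{\geq w}$ and the cokernel is $\cA^{< w}$. Assume that it is true modulo the kernel $\fa$ of a small extension. Then the map has local blocks $I$ and $\beta$, where the entries of $\beta$ lie in $\fa \cdot \oo$. The blocks $\beta$ represent a global homomorphism $\cJ^{\geq w} \to \cA^{< w} \otimes \fa$, which is obtained by lifting a local section of the kernel modulo $\fa$ and applying the map. It is zero by (\ref{eq-van}).
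\end{proof}

We compare $\Lin$ and the Hilbert scheme by means of two parameter spaces.

\begin{defi} \label{def-YZ}
Let $Y$ be the scheme of tuples of homomorphisms
$$
\tilde{q}_i: \cM_i \to \cP_4 \oplus \cP_5, \qquad \tilde{\xi}: \cP_5 \to \cT
$$
such that $\tilde{\xi}$ is surjective, the components $\tilde{q}_{i,4}$ of degree four embed $\oplus_i \cM_i$ as a subbundle of $\cP_4$, and
\begin{equation} \label{eq-Y}
\tilde{\xi}(v \cdot \tilde{q}_{i,4}) = 0 \qquad \mbox{for all variables } v \mbox{ and all } i.
\end{equation}
Let $\tilde{\cJ} \subset \cP'$ be the subbundle spanned by the $\tilde{q}_i$ and $\ker \tilde{\xi}$. By (\ref{eq-Y}), the quotient $\tilde{\cA} = \cP/(\tilde{\cJ} + \cP_{\geq 6})$ is a locally free algebra of rank $d$.

Let $Z \subset Y \times H^0(\cP'(1))^{n-1}$ be the open subscheme where the $n-1$ sections generate the algebra $\tilde{\cA}$. By Remark \ref{rem-algebra} there is a morphism
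$$
Z \longrightarrow \CM_{d,g}(\pp^n), \qquad g = 1 - \chi(\cA).
$$
\end{defi}

The schemes $Y$ and $Z$ are of finite type over $\ZZ$ and depend only on $n$, the type of $\cD$, and the degrees $e_u$. The maps $q_i, \xi$ define a point $y_{\cD} \in Y(K)$. Assume $n \geq 2r+1$. Then we can choose $n-1$ sections of $\cP'_{\geq 1}(1)$ that generate the algebra $\cA$, because each $\cL_v(1)$ is generated by two sections. Any such choice gives a point $z_{\cD} \in Z(K)$ and a curve $C_{\cD} \subset \pp^n_K$ with $I_L^6 \subset I_{C_{\cD}}$.

\begin{prop} \label{prop-Y}
There is a smooth morphism $\widehat{Y}_{y_{\cD}} \to \Lin$.
\end{prop}

\begin{proof}
By (\ref{eq-van}), every homomorphism $\tilde{q}_i$ has components only in weights $\geq w_i$, and every homomorphism $\tilde{\xi}$ vanishes in weights $> \gamma$. Let $\tilde{f}_u$ be the component of $\tilde{\xi}$ at $m_u$ and let $\tilde{c}_{\rho u}$ be the component of $\tilde{q}_{\rho}$ at $m_u/y_{\rho}$. If $w(v) + w_i > \gamma$, then (\ref{eq-Y}) holds automatically. If $w(v) + w_i = \gamma$, then $(v,i) = (y_{\rho}, \rho)$ and (\ref{eq-Y}) reads $\sum_u \tilde{c}_{\rho u} \tilde{f}_u = 0$. This defines the morphism.

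Let $R' \to R$ be a small extension with kernel $\fa$. Consider a point of $\widehat{Y}_{y_{\cD}}(R)$ and a lift of its image to $\Lin(R')$. Lift all remaining components of the $\tilde{q}_i$ and of $\tilde{\xi}$ arbitrarily. Then (\ref{eq-Y}) holds whenever $w(v) + w_i \geq \gamma$. The left-hand sides of the other equations form a homomorphism from the source of $\mu$ to $\cT \otimes \fa$. It extends to $\cP_5^{< \gamma}$ by Lemma \ref{lem-syz}, because $\Ext^1(\cB, \cT) = 0$ by (\ref{eq-van}). Subtracting this extension from the lift of $\tilde{\xi}$ solves all equations and does not change the image in $\Lin(R')$.
\end{proof}

It remains to see that $Z$ accounts for all deformations of the curve. This is where the monomials $q_v$ are needed: they prevent the bundle $\cV$ from deforming.

\begin{prop} \label{prop-Z}
The morphism $Z \to \CM_{d,g}(\pp^n)$ is smooth at $z_{\cD}$.
\end{prop}

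\begin{proof}
Let $R' \to R$ be a small extension with kernel $\fa$. Consider a point of $\widehat{Z}_{z_{\cD}}(R)$ with data $\tilde{q}_i, \tilde{\xi}, \tilde{\cJ}, \tilde{\cA}$, and a lift of the corresponding curve to $R'$. The latter is an algebra $\cA'$ on $\pp^1_{R'}$ that lifts $\tilde{\cA}$, together with $n-1$ sections of $\cA'(1)$. We have to show that it comes from a lift of the given point.

{\it Step 1: The map $\ffi: \cV_R \to \tilde{\cA}$ lifts to $\cA'$.}
Choose lifts $\ffi_0, \ffi_1$ on the two standard affine charts of $\pp^1$ and extend them to homomorphisms of algebras $\cP_{R'} \to \cA'$. On $\cV$ their difference is a \v{C}ech cocycle $\delta$ with values in $\mathcal{H}om(\cV, \cA) \otimes \fa$. We show that $\delta$ is a coboundary. By (\ref{eq-ext}) and (W2) it suffices to treat the components $\cL_{v'} \to \cL_{\nu} \otimes \fa$, where $v'$ is a variable and $\nu$ is either $1$ or a variable of weight less than $w(v')$.

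The variable $v'$ divides $q_v$ for a unique primary variable $v$. Choose any lift $\hat{q}: \cM_{v,R'} \to \cP_{R'}$ of the global homomorphism $\tilde{q}_v$. The elements $\ffi_0(\hat{q})$ and $\ffi_1(\hat{q})$ vanish modulo $\fa$. Thus they form a $0$-cochain with values in $\mathcal{H}om(\cM_v, \cA) \otimes \fa$, and its coboundary is
\begin{equation} \label{eq-cob}
\ffi_0(\hat{q}) - \ffi_1(\hat{q}) = \sum_{v'' \mid q_v} \delta(v'') \, \frac{q_v}{v''}.
\end{equation}
Since $\nu \neq v'$, the monomial $\nu q_v/v'$ is different from $q_v$. It contains at least two of the variables $v^{(1)}, v^{(2)}, v^{(3)}$, so it occurs in none of the $q_i$. Hence $\cA$ has a well-defined projection onto the summand belonging to this monomial. An equality of monomials $\nu' q_v/v'' = \nu q_v/v'$ forces $v'' = v'$ and $\nu' = \nu$. Therefore, the projection of (\ref{eq-cob}) is exactly the component of $\delta$ in question, which is thus a coboundary.

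{\it Step 2: The relations lift.}
By Step 1 and Nakayama's lemma, we get a surjection $\cP_{R'} \to \cA'$ that lifts $\cP_R \to \tilde{\cA}$. It kills $\cP_6$, because $\Hom(\cP_6, \cA) = 0$ by (W2) and (\ref{eq-van}), and $\cA'$ is an iterated extension of copies of $\cA$. Let $\cJ' \subset \cP'_{R'}$ be the kernel of the induced map on $\cP'_{R'}$. It is a subbundle that lifts $\tilde{\cJ}$.

By Lemma \ref{lem-filt} and (W2), the bundle $\cJ'$ lies in degrees four and five, and its intersection with $\cP_{5,R'}$ is a subbundle that lifts $\ker \tilde{\xi}$. As line bundles on $\pp^1$ are rigid, this intersection is the kernel of a lift of $\tilde{\xi}$. Each $\tilde{q}_i$ takes values in $\tilde{\cJ} \cap (\cP'_R)^{\geq w_i}$. By Lemma \ref{lem-filt} and (\ref{eq-ext}), it lifts to a homomorphism into $\cJ'$. These lifts and the intersection with $\cP_{5,R'}$ span $\cJ'$. The equations (\ref{eq-Y}) hold because $\cJ' + \cP_{\geq 6, R'}$ is an ideal. So we have found a point of $Y(R')$ that lifts the given one and whose algebra is $\cA'$.

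{\it Step 3: The sections lift.}
Lift the $n-1$ given sections of $\cP'_R(1)$ to $R'$. Their images differ from the given sections of $\cA'(1)$ by elements of $H^0(\cA(1)) \otimes \fa$. We can remove this difference because $H^1(\cJ(1)) = 0$.
\end{proof}

We summarize the results of this section.

\begin{thm} \label{thm-line}
For every type of size $k$ there are integers $d = O(k^4)$ and $n_0 = O(k)$ with the following property. If $\cD$ is a configuration of this type and $n \geq n_0$, then the curve $C = C_{\cD} \subset \pp^n_K$ has degree $d$, satisfies $I_L^6 \subset I_C$, and
$$
\widehat{\CM_{d,g}(\pp^n)}_C \sim \Conf_{\cD}.
$$
Its genus $g$ depends only on the type and the degrees $e_u$, and $-g/\max_u e_u$ lies between two positive constants that depend only on the type.
\end{thm}

\begin{proof}
The morphisms
$$
\widehat{\CM_{d,g}(\pp^n)}_C \longleftarrow \widehat{Z}_{z_{\cD}} \longrightarrow \widehat{Y}_{y_{\cD}} \longrightarrow \Lin \longrightarrow \Conf_{\cD}
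$$
are smooth. We have $r \leq 8k$, $d \leq \binom{r+4}{4}$, and $n_0 = 2r+1$. Finally, $-g = \chi(\cA_{\geq 1})$, and the summands of $\cA_{\geq 1}$ have degrees between $2be$ and $(3\gamma+1) b e$.
\end{proof}

\begin{obs} \label{rem-rope}
If $n \geq 2d-1$, then we can choose sections that generate $\cA_{\geq 1}(1)$ as a module. Multiply the product on $\cA_{\geq 1}$ by a parameter $\lambda$ and keep the sections. This gives a flat family of curves. Its members with $\lambda \neq 0$ are projectively equivalent to $C_{\cD}$, and its member with $\lambda = 0$ is a rope on $L$. Hence every component of the Hilbert scheme through $C_{\cD}$ contains a rope.
\end{obs}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hilbert schemes in fixed degree} \label{sec-hilb}

We now prove the results announced in the introduction.

\begin{proof}[Proof of Theorem \ref{thm-murphy}]
Theorem \ref{thm-system} gives a solution $f$ of $\Sigma_m$ with $\Sol_f \sim \widehat{X}_o$. Proposition \ref{prop-conf} gives a configuration $\cD$ with $\Conf_{\cD} \sim \Sol_f$, whose type depends only on $m$ and has size $O(m)$. By Theorem \ref{thm-line}, the Hilbert scheme has the required singularity type at the multiple line $C_{\cD}$. The degree of this curve depends only on $m$ and is $O(m^4)$, and every $n \geq n_0 = O(m)$ is allowed. We reach all larger degrees by adding disjoint lines.
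\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-primes}]
Apply Theorem \ref{thm-murphy} with $m = 1$ to the spectra of $\ZZ/(p^k)$, $\ZZ[\alpha]/(\alpha^2, p\alpha)$, and $\ZZ[\alpha]/(\alpha^k)$, respectively.
\end{proof}

For counting components we only need Lemma \ref{lem-ell}, and not the universal system.

\begin{proof}[Proof of Theorem \ref{thm-comp}]
In this proof all schemes are taken over $K$.

{\it Lower bound.} Let $E$ be the curve $y^2 + y = x^3$ if $\chr K \neq 3$, and $y^2 = x^3 - x$ otherwise. Add to $\Sigma_{ell}$ equations that set the $a_i$ equal to the coefficients of $E$, and a monic unknown $G$ that divides $\sigma$, $\eta$, and $\zeta$. Let $M > 1$ be odd and invertible in $K$. The set $\wp(E[M] \setminus \{O\})$ has $\kappa = (M^2-1)/2$ elements. Each subset with $\kappa/2$ elements is the divisor of a form $G$ and gives a solution. By Lemma \ref{lem-ell}, the functor of lifts of this solution is smooth, and $G$ is constant on it.

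Proposition \ref{prop-conf} turns these solutions into configurations that all have the same type and the same degrees. So we get $\binom{\kappa}{\kappa/2}$ points $z_G$ on one and the same scheme $Z$. The corresponding curves have a degree $d_1$ that does not depend on $M$, and their genus $g_M$ is such that $-g_M/M^2$ lies between two positive constants.

By Propositions \ref{prop-Y} and \ref{prop-Z}, the point $z_G$ lies on a unique component $Z_G$ of $Z$, and $Z_G$ dominates a component $H_G$ of $\CM_{d_1,g_M}(\pp^n_K)$. Consider the divisors of the forms $\tilde{f}_u$ at the four indices that correspond to $s$, $t$, $s+t$, and $G$. By Proposition \ref{prop-conf}(a), on the formal neighborhood of $z_G$ this quadruple stays in the $\PGL_2$-orbit of
$$
(\dv s, \ \dv t, \ \dv (s+t), \ \dv G).
$$
Hence it does so on a dense open subset of $Z_G$. These orbits are distinct for distinct $G$. To see that the $H_G$ are distinct, it now suffices to show that the $\oo$-algebra $\tilde{\cA}$ determines the divisors of the $\tilde{f}_u$, provided these forms are not zero.

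We have $\tilde{\cA} = \cP_{\leq 3} \oplus \tilde{\cA}_{\geq 4}$, and $\cT$ is a subbundle of the second summand. By (\ref{eq-van}), any homomorphism $\cL_v \to \tilde{\cA}$ is a scalar multiple of the given one, plus terms of larger weight in $\cP_{\leq 3}$ and a term in $\tilde{\cA}_{\geq 4}$. Moreover, all monomials of weight greater than $\gamma$ vanish in $\tilde{\cA}$. Therefore, for any choice of homomorphisms $\cL_v \to \tilde{\cA}$, the induced map $\cL_{m_u} \to \tilde{\cA}$ is a scalar multiple of $\tilde{f}_u: \cL_{m_u} \to \cT$. This proves the assertion. So $\CM_{d_1,g_M}(\pp^n_K)$ has at least $\binom{\kappa}{\kappa/2} \geq 2^{\kappa}/(\kappa+1)$ components.

Now let $d \geq d_1 + 2$ and $g \ll 0$. Take the largest admissible $M$ with $g_M \geq g + d$. Then $\kappa$ is at least a positive constant times $|g|$. Add to our curves $d - d_1 - 2$ lines and a double line, all disjoint. Double lines exist in every negative genus (cf.\ \cite{NNS}), so we can arrange that the union has genus $g$. By Remark \ref{rem-algebra}(ii), each $H_G$ gives a component of $\CM_{d,g}(\pp^n_K)$. Its general curve has a unique connected component of degree $d_1$, and this is a general member of $H_G$. Hence these components are distinct.

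{\it Upper bound.} The general curve of each component does not meet $\{s = t = 0\}$. Its algebra $\cA = \oplus_{j=1}^d \oo(a_j)$ is a quotient of $\oplus_{k < d} \Sym^k (\oo(-1)^{n-1})$. Hence $a_j \geq 1-d$ and $\sum_j a_j = 1 - g - d$. So there are only polynomially many splitting types, and all $a_j$ are $O(|g|)$. For a fixed splitting type, the multiplication, the unit, and the $n-1$ sections are given by $O(|g|)$ coefficients. They are subject to $O(|g|)$ equations of degree at most two and to an open condition. By B\'ezout's theorem (\cite{Fulton}, Example 12.3.1), this parameter space has at most $2^{O(|g|)}$ irreducible components. The claim follows.
\end{proof}

We conclude by showing that the embedding dimension in Theorem \ref{thm-murphy} must be bounded.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Assume that the singularity occurs at a curve $C$. We may assume that $C$ does not meet $\{s = t = 0\}$. Then $\cN = \pi_* \cN_C$ is a vector bundle on $\pp^1$. Its rank is at most $(n-1) d^2$, because an ideal of colength $d$ in $n-1$ variables has at most $(n-1) d$ generators. Let $S$ be the completed local ring of the Hilbert scheme at $C$. By assumption, its nilradical has square zero, and its image $W$ in the cotangent space $H^0(\cN)^*$ has dimension $m$.

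Let $\phi, \psi \in H^0(\cN(-1))$. These sections define a flat extension of $C \to \pp^1$, inside the total space of $\oo(1)^{n-1}$, over the rope $\Spec (\oo \oplus \oo(-1)^2)$. Let $R$ be the quotient of $K[\epsilon_1,\ldots,\epsilon_4]$ by $\epsilon_1 \epsilon_2 + \epsilon_3 \epsilon_4$ and by all quadratic monomials other than $\epsilon_1 \epsilon_2$ and $\epsilon_3 \epsilon_4$. The linear forms $\epsilon_1 s + \epsilon_3 t$ and $\epsilon_2 t + \epsilon_4 s$ generate an ideal of square zero in $R[s,t]$. So they define a morphism from $\pp^1_R$ to the rope. Pulling back, we get a deformation of $C$ over $R$ whose first-order part is
$$
\epsilon_1 \, s\phi + \epsilon_2 \, t\psi + \epsilon_3 \, t\phi + \epsilon_4 \, s\psi.
$$
The corresponding homomorphism $S \to R$ sends nilpotent elements to elements of square zero. Since $\chr K = 0$, every $\lambda \in W$ therefore satisfies
$$
\lambda(s\phi) \, \lambda(t\psi) = \lambda(t\phi) \, \lambda(s\psi).
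$$
Apply this to a summand $\oo(a)$ of $\cN$ with $a \geq 1$. It shows that the image of $W$ in $H^0(\oo(a))^*$ lies in the affine cone over the rational normal curve. Hence this image has dimension at most two. The same bound is trivial if $a \leq 0$. Summing over a decomposition of $\cN$ into line bundles, we obtain $m \leq 2 (n-1) d^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
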